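\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\let\leq\leqslant
\let\geq\geqslant
\let\phi\varphi
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cent}{cent}
\DeclareMathOperator{\Ess}{Ess}
\DeclareMathOperator{\DivEss}{DivEss}
\DeclareMathOperator{\Nash}{Nash}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ini}{in}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PD}{\mathcal{D}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\TEss}{\TT\text{-}\Ess_0}
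\newcommand{\dbr}[1]{[[#1]]}

\begin{document}
\title[Essential valuations and fibred wedges]{Essential valuations, fibred wedges and torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize by means of arcs, in every dimension and in characteristic zero, the divisors which appear on every smooth model of a variety where the singular locus becomes a divisor. They are those whose generic arc cannot be deformed to a different family of arcs through the singular locus \emph{along a rational fibration by curves}. Without the last restriction, the same condition defines the Nash valuations. We deduce that, for torus actions of any complexity, equivariant models suffice to decide whether a horizontal valuation is essential in this sense. For rational varieties of complexity one, we describe the equivariantly essential valuations in terms of the hypercone. This yields a family of trinomial threefolds on which the Nash map is not surjective.
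\end{abstract}

\maketitle

\section{Introduction}

Nash \cite{Nash} attached a divisorial valuation to each irreducible family of arcs through the singular locus of a variety $X$. These \emph{Nash valuations} are essential: no resolution of singularities avoids them. He asked whether all essential valuations arise in this way. This holds for toric varieties \cite{IK} and for surfaces \cite{FP}, and fails in every dimension at least three \cite{IK,dF,JK}.

Much of the later work looks for conditions forcing a valuation to be Nash, such as being non-uniruled \cite{LR} or terminal \cite{dFD}. Less is known about the other half of Nash's project, which was to recognize essential valuations from arcs. The usual ways of proving that a divisor is essential are Abhyankar's ruledness theorem \cite{Abh} and bounds on discrepancies. Johnson and Koll\'ar \cite{JK} found the essential divisors much harder to compute than the families of arcs, already for threefolds.

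Torus actions illustrate the difficulty. Bourqui, Langlois and Mourtada \cite{BLM} proved that the Nash map is bijective for non-rational normal varieties of complexity one. In the rational case, they asked for a description of the equivariantly essential valuations by hypercones, for systematic families of counter-examples, and for a better understanding of why an essential valuation may fail to be Nash. We give an answer to the last question for arbitrary varieties, and apply it to the first two.

\subsection{Essential valuations and wedges}
Several notions of essential valuation are in use, so we fix ours first. A \emph{divisorial model} of $X$ is a proper birational morphism $f\colon Y\to X$ from a smooth variety such that $f^{-1}(X^{\sing})$ has pure codimension one. As in \cite[\S2]{JK}, and unlike in \cite{IK,BLM}, $f$ need not be an isomorphism over the smooth locus. Let $\Ess_0(X)$ be the set of divisorial valuations of multiplicity one, centered in $X^{\sing}$, whose center on every divisorial model is a divisor. One has
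\[
\Nash(X)\subset\Ess_0(X)\subset\DivEss(X),
\]
where $\DivEss(X)$ is the set of divisorially essential valuations of \cite{IK}. If $X$ is $\bQ$-factorial, the latter is the usual set $\Ess(X)$.

Let $\eta_\nu$ be the generic arc of order $\nu$. A \emph{Nash wedge} for $\nu$ is a morphism $\Spec K\dbr{s,t}\to X$ whose special arc is $\eta_\nu$, and whose generic arc is centered in $X^{\sing}$ and has order different from $\nu$. By Reguera's curve selection lemma \cite{Reg}, $\nu$ is Nash if and only if it has no Nash wedge. We call a wedge \emph{fibred} if its composition with some dominant rational map from $X$ to a variety of dimension $\dim X-1$ is a constant family of arcs, up to reparametrization (Definition~\ref{defi:wedges}).

\begin{theo}\label{theo:main}
Let $X$ be a variety over an algebraically closed field of characteristic zero, and let $\nu$ be a divisorial valuation of multiplicity one centered in $X^{\sing}$. Then $\nu\in\Ess_0(X)$ if and only if $\nu$ has no fibred Nash wedge.
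\end{theo}

Thus $\nu$ lies in $\Ess_0(X)\setminus\Nash(X)$ exactly when it has Nash wedges, but none of them follows an algebraic foliation by curves. In one direction, the theorem builds a smooth model avoiding $\nu$ out of a single wedge. For surfaces, a different intrinsic characterization of essential valuations, by non-archimedean geometry, is due to Fantini \cite{Fan}.

\subsection{Results on torus actions}
Let a torus $\TT$ act effectively on a normal variety $X$. Define $\TEss(X)\supset\Ess_0(X)$ by allowing only equivariant divisorial models. Its elements are $\TT$-invariant. An invariant valuation is \emph{horizontal} if it is trivial on $k(X)^{\TT}$. An example is the valuation given by the weights of a quasi-homogeneous singularity.

\begin{theo}\label{theo:horizontal}
For a torus action of any complexity, a horizontal valuation belongs to $\Ess_0(X)$ if and only if it belongs to $\TEss(X)$.
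\end{theo}

In \cite{IK,BLM}, equalities of this kind are obtained by showing that the equivariantly essential valuations are Nash. Theorem~\ref{theo:horizontal} also applies when they are not.

\begin{theo}\label{theo:cplx}
Let $\PD$ be a proper polyhedral divisor with locus $\bP^1$, and let $X=X(\PD)$. Then $\TEss(X)$ consists of the primitive integral points of the hypercone of $\PD$ which are centered in $X^{\sing}$ and do not split in the sense of Definition~\ref{defi:split}. In particular, the horizontal elements of $\Ess_0(X)$ are the horizontal points with these properties.
\end{theo}

There are two ways to split. One takes place within a page of the hypercone and is the hypercombinatorial order of \cite{BLM}. The other involves two pages and a lattice point on each remaining page, and is specific to genus zero.

\subsection{An application}
\begin{theo}\label{theo:examples}
Let $a,c\geq3$ be odd integers, and consider the factorial threefold
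\[
X_{a,c}=\{x_1^2x_2^a=x_3^2+x_4^c\}\subset\bA^4.
\]
For each odd $j\geq1$ with $a(j+1)<c$, the valuation defined by the weights $(c-aj,\,2j,\,c,\,2)$ belongs to $\Ess_0(X_{a,c})\subset\Ess(X_{a,c})$ and is not Nash. Hence the Nash map misses at least $\lfloor (c-1)/(2a)\rfloor$ essential valuations.
\end{theo}

\subsection{Strategy of proof}
A valuation lies outside $\Ess_0(X)$ when it is the order of a two-dimensional regular local ring in which the singular locus pulls back to a curve. Translating a coordinate of this ring gives a fibred wedge. Conversely, a fibred wedge lifts to a normal surface over a non-closed field. We show that $\nu$ is contracted on the minimal resolution of that surface, by adapting the ramification argument of de Fernex and Docampo \cite{dFD}.

A limit of smooth models under a torus action need not be smooth. For a horizontal valuation, however, a suitably rescaled limit of fibred wedges is still a fibred wedge. This proves Theorem~\ref{theo:horizontal}. The argument is modelled on the passage from a locally nilpotent derivation to a homogeneous one, as used for instance in \cite{Lie}. For Theorem~\ref{theo:cplx}, explicit monomial wedges replace the subdivisions of fans used in \cite{IK,BLM}.

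\subsection{What remains open}
We do not know whether Theorem~\ref{theo:horizontal} holds for non-horizontal valuations, even in complexity one. For these, Theorem~\ref{theo:cplx} determines only equivariant essentiality. It concerns divisorial models as defined above. The sets considered in \cite[\S8]{BLM} are defined by resolutions which preserve the smooth locus, and may be different. We do not compute the Nash order in the rational case.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} gives a local criterion for essentiality and introduces fibred wedges. Theorem~\ref{theo:main} is proved in Section~\ref{sec:fibred}, Theorem~\ref{theo:horizontal} in Section~\ref{sec:horizontal}, and Theorem~\ref{theo:cplx} in Section~\ref{sec:cplx}. Section~\ref{sec:exam} contains the examples.

\subsection{General notation}
The field $k$ is algebraically closed of characteristic zero, and $X$ is a $k$-variety of dimension $n$. We write $S=X^{\sing}$ and $I$ for its ideal. The letter $\nu$ denotes a divisorial valuation with value group $\mathbb{Z}$, centered in $S$. Its ring is $\cO_\nu$, and its center $\cent_X(\nu)$ is viewed as a schematic point. For a regular local ring $R$, $\ord_R$ is the order with respect to the maximal ideal. Whenever a torus acts, $X$ is normal and $\nu$ is invariant.

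\section{Essential valuations and wedges}\label{sec:prelim}

\subsection{Contractions}
We use Zariski's lemma: after finitely many blow-ups of its successive centers, the center of a divisorial valuation is a divisor \cite[Lemma~2.45]{KM}. We also use Sumihiro's theorems on invariant affine neighborhoods and equivariant completion \cite{Sum}, and equivariant resolution and principalization \cite[Chapter~3]{KolRes}.

\begin{defi}
A \emph{contraction} of $\nu$ is a two-dimensional regular local ring $R$, essentially of finite type over $k$ and with fraction field $k(X)$, such that:
\begin{enumerate}
\item $R$ dominates $\cO_{X,\cent_X(\nu)}$ and $\nu=\ord_R$;
\item the closed subset $V(IR)$ of $\Spec R$ has dimension one.
\end{enumerate}
It is \emph{equivariant} if it is the local ring of an invariant subvariety of a smooth $\TT$-variety with an equivariant birational morphism to $X$.
\end{defi}

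\begin{lemm}\label{lemm:local}
One has $\nu\notin\Ess_0(X)$ if and only if $\nu$ has a contraction. Likewise, $\nu\notin\TEss(X)$ if and only if $\nu$ has an equivariant contraction.
\end{lemm}

\begin{proof}
Assume that the center of $\nu$ on some divisorial model has codimension at least two. Blow up the successive centers, and stop just before the center becomes a divisor. We obtain a regular local ring $R'$ of dimension $r\geq2$ such that $\nu=\ord_{R'}$ and $V(IR')$ is a hypersurface. Let $x_1,\dots,x_r$ be regular parameters, and set
\[
R=R'[x_3/x_2,\dots,x_r/x_2]_{(x_1,x_2)}.
\]
The residues of the $x_i/x_2$, $i\neq2$, are algebraically independent over the residue field of $R'$. Hence $\nu=\ord_R$. Moreover $V(IR)$ is a hypersurface, so $R$ is a contraction. If the model is equivariant, all the centers are invariant and the $x_i$ can be chosen semi-invariant.

Conversely, write a contraction as $\cO_{U,\xi}$, with $U$ smooth and birational over $X$. After shrinking $U$ around $\xi$, the preimage of $S$ in $U$ has pure codimension one. Embed $U$ as an open subset of a smooth variety proper over $X$. The components of codimension at least two of the preimage of $S$ do not meet $U$. Principalizing the ideal of their union gives a divisorial model containing $U$, on which the center of $\nu$ is $\xi$. Each step can be done equivariantly.
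\end{proof}

\subsection{Fibred wedges}
An arc $\Spec K\dbr{t}\to X$ is \emph{fat} if it is dominant. Its order is then a valuation of $k(X)$. The closure of the set of fat arcs of order $\nu$ is irreducible, and its generic point $\eta_\nu$ is fat of order $\nu$ \cite{Ish}. We always take $K$ algebraically closed, and identify an arc with its extensions of scalars.

A \emph{wedge} is a $k$-morphism $w\colon\Spec K\dbr{s,t}\to X$. Its special arc is its restriction to $s=0$. Its generic arc is the induced $K((s))\dbr{t}$-point.

\begin{defi}\label{defi:wedges}
A \emph{$\nu$-wedge} is a wedge $w$ whose special arc is fat of order $\nu$. It defines an embedding $w^*$ of $k(X)$ into the fraction field of $K\dbr{s,t}$.
\begin{enumerate}
\item We say that $w$ \emph{lifts} if $w^*\cO_\nu\subset K\dbr{s,t}$.
\item Let $k\subset F\subset k(X)$ be a subfield of transcendence degree $n-1$. We say that $w$ is \emph{fibred} over $F$ if there is $\tau\in K\dbr{s,t}$ with $\tau(0,t)=t$ and $w^*F\subset K((\tau))$.
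\end{enumerate}
\end{defi}

\begin{rema}\label{rema:units}
Let $w$ be a $\nu$-wedge and let $f\in k(X)$ satisfy $w^*f\in K\dbr{s,t}$. Setting $s=0$ shows that $w^*f$ is a unit if and only if $\nu(f)=0$. Thus, if $w^*$ maps a subring of $\cO_\nu$ into $K\dbr{s,t}$, it induces a local homomorphism on the localization of that subring at the center of $\nu$.
\end{rema}

\begin{lemm}\label{lemm:nolift}
A Nash wedge does not lift.
\end{lemm}

\begin{proof}
Assume that $w$ lifts, and let $\pi$ be a uniformizer of $\cO_\nu$. The series $w^*\pi$ has order one on $s=0$, so it is irreducible. Since $I\cO_\nu$ is generated by a power of $\pi$, one has $w^{-1}(S)=V(w^*\pi)$. If the generic arc is centered in $S$, it follows that $w^*\pi$ is $t$ times a unit. The generic arc then has order $\nu$.
\end{proof}

\section{Contractions and fibred wedges}\label{sec:fibred}

The next proposition is the main step. It allows any special arc of order $\nu$, which will matter in the applications.

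\begin{prop}\label{prop:key}
Let $w$ be a $\nu$-wedge which is fibred over $F$, does not lift, and is such that $w^{-1}(S)$ has dimension one. Then $\nu$ has a contraction. If a torus acts and $F$ is generated by semi-invariant functions, then $\nu$ has an equivariant contraction.
\end{prop}

The hypotheses are unchanged in the coordinates $(s,\tau)$. So we assume throughout its proof that $w^*F\subset K((t))$.

\subsection{The surface attached to a fibred wedge}
Set $B=\cO_\nu\cap F$. The residue field of $\nu$ has transcendence degree $n-1$ over $k$, and at most one over the residue field of $B$. Hence either $B=F$, or $B$ is the ring of a divisorial valuation of $F$. In both cases $B$ is essentially of finite type over $k$. For $f\in F^\times$, the series $w^*f$ equals its restriction to $s=0$, so it has order $\nu(f)$ in $t$. In particular $w^*B\subset K\dbr{t}$.

Take the normalization of the ring generated by $B$ and $\cO_{X,\cent_X(\nu)}$, and let $A$ be its localization at the center of $\nu$. Since $K\dbr{s,t}$ is normal, Remark~\ref{rema:units} gives a local homomorphism
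\[
w^*\colon A\to K\dbr{s,t}.
\]
The residue field of $A$ contains that of $B$, so $\dim A\leq2$. If $\dim A=1$, then $A=\cO_\nu$ and $w$ lifts. Therefore $\dim A=2$, the ring $B$ is a discrete valuation ring, and the residue field of $A$ is finite over that of $B$.

Let $u$ be a uniformizer of $B$, and set $e=\nu(u)$. Let $k_0\subset B$ be the field generated by lifts of a transcendence basis of the residue field of $B$. Then $A$ is the local ring of a closed point of a normal surface over $k_0$. Let $\Sigma\to\Spec A$ be its minimal resolution. The line bundle $\omega=\bigwedge^2\Omega_{\Sigma/k_0}$ has non-negative degree on each exceptional curve \cite[Theorem~2.25]{KolSing}.

\subsection{The center on the minimal resolution}
The last part of the following proof is the computation of \cite[\S1.1]{dFD}. Here the fibration controls the ramification index, and no assumption on the center of the generic arc is needed.

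\begin{lemm}\label{lemm:closed}
The center of $\nu$ on $\Sigma$ is a closed point.
\end{lemm}

\begin{proof}
Assume that it is the generic point of a curve $E$. Choose an affine neighborhood $U$ of this point on which the prime ideal of $E$ has a generator $\pi$ and $u/\pi^e$ is a unit. Write $\cO(U)=A[f_1,\dots,f_r]$. The origin of the special arc is a $K$-point $P$ of $U$, lying over the generic point of $E$.

Set $W=\Spec K\dbr{s,t}$. Let $Z\to W$ be a non-trivial sequence of blow-ups of closed points such that $w$ induces a morphism $\phi\colon Z\to\Sigma$. The closed points of $Z$ are $K$-rational and lie on the exceptional fibre, which is connected. Call such a point \emph{good} if $\phi$ maps it to the $K$-point $P$. The closed point of the strict transform of $s=0$ is good.

If all closed points were good, we would have $\phi(Z)\subset U$, and so $w^*\cO(U)\subset H^0(Z,\cO_Z)=K\dbr{s,t}$. Then $w$ would lift, by Remark~\ref{rema:units}. Hence some exceptional curve $G$ contains both a good point and a point which is not good. The generic point of $G$ maps to a generization of the generic point of $E$ at which $u$ vanishes, that is, to the generic point of $E$.

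The elements of $A$ are constant on $G$. If all the $f_i$ were constant too, $\phi|_G$ would be the constant map with value $P$. So some $f=f_i$ is non-constant on $G$. Its residue along $E$ is therefore transcendental over $k_0$, and $d\pi\wedge df$ generates $\omega$ at the generic point of $E$. Set $b=\ord_G(t)$. Since $w^*u$ is $t^e$ times a unit, we have
\[
\ord_G(\phi^*\pi)=b.
\]

As the characteristic is zero, there is a coefficient field $K_1\subset K\dbr{t}$ containing $w^*k_0$. Then $K\dbr{s,t}=K_1\dbr{s,t}$, and $Z$ is obtained by base change from a blow-up of the affine plane over $K_1$. We use continuous differentials over $K_1$, and write $\omega_Z$ for their second exterior power. Pull-back of forms gives a map $\phi^*\omega\to\omega_Z$. Since $f$ is non-constant on $G$, the pull-back of $d\pi\wedge df$ has order exactly $b-1$ along $G$. So this map is non-zero, and its divisor of zeros $\Delta$ satisfies
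\[
\ord_G\Delta=b-1.
\]
Let $K_{Z/W}$ be the divisor of $ds\wedge dt$ on $Z$; it is exceptional over $W$. The form $\frac{ds}{s}\wedge\frac{dt}{t}$ has at most a simple pole along $G$. Hence
\[
\ord_GK_{Z/W}\geq\ord_G(s)+\ord_G(t)-1\geq b.
\]

Write $\Delta=\Delta'+\Delta''$, where $\Delta'$ is exceptional over $W$ and $\Delta''$ has no exceptional component. Then
\[
\cO_Z(K_{Z/W}-\Delta')\simeq\phi^*\omega\otimes\cO_Z(\Delta'').
\]
The exceptional curves of $Z$ map into the closed fibre of $\Sigma$, on which $\omega$ is nef. So the exceptional divisor $K_{Z/W}-\Delta'$ has non-negative degree on each of them. Their intersection matrix is negative definite, which forces $K_{Z/W}-\Delta'\leq0$. Along $G$ this reads $b\leq b-1$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}
Let $R_0$ be the local ring of $\Sigma$ at the center of $\nu$. By Lemma~\ref{lemm:closed} it is regular of dimension two. Blowing up the successive centers, we reach a two-dimensional regular local ring $R\supset R_0$ with $\nu=\ord_R$.

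If $R\neq A$, then $\Spec R$ contains a curve which maps to the closed point of $\Spec A$, hence into $S$. So $R$ is a contraction.

Assume now that $R=A$ and that $V(IA)$ is the closed point. Then the curve $w^{-1}(S)$ maps to the closed point of $\Spec A$. It is contained in $V(w^*u)$, so it is the curve $t=0$. Let $x,y$ be regular parameters of $A$. The series $w^*x$ and $w^*y$ are divisible by $t$ and have order one on $s=0$. Thus $w^*(y/x)$ is a unit. As $\cO_\nu$ is the localization of $A[y/x]$ at the center of $\nu$, the wedge lifts. This is a contradiction, so $R$ is a contraction in this case too.

It remains to treat the equivariant statement. The field $F$ is generated by finitely many semi-invariants, which we may take in $\cO_\nu$ by inverting some of them. They define an affine $\TT$-variety with function field $F$. Blowing up the successive centers of $\nu|_F$ and normalizing shows that $B$ is the local ring of an invariant divisor on a normal $\TT$-variety. Hence $A$ is the local ring of an invariant subvariety of a normal affine $\TT$-variety $X'$ over $X$.

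The exceptional curves $E_i$ of $\Sigma$ appear on every resolution of $X'$, in particular on an equivariant one. So the valuations $\ord_{E_i}$ are invariant. If $-\sum d_iE_i$ is very ample on $\Sigma$, then $\Sigma$ is the blow-up of the ideal defined by the conditions $\ord_{E_i}\geq d_i$. These conditions define an invariant ideal of $k[X']$. The later blow-ups have invariant centers, so $R$ is equivariant. \qed

\subsection{Proof of Theorem~\ref{theo:main}}
Let $w$ be a fibred Nash wedge. It does not lift by Lemma~\ref{lemm:nolift}, and the proper closed subset $w^{-1}(S)$ contains the curve $t=0$. Proposition~\ref{prop:key} and Lemma~\ref{lemm:local} give $\nu\notin\Ess_0(X)$.

Conversely, assume that $\nu\notin\Ess_0(X)$. Let $R$ be a contraction, with regular parameters $x,y$, and let $\mathfrak p\supset IR$ be a prime of height one. Let $k_0\subset R$ be generated by lifts of a transcendence basis of the residue field. Write $\widehat R=\kappa\dbr{x,y}$ with $\kappa\supset k_0$. The arc $\eta_\nu$ induces a local homomorphism $\alpha\colon\widehat R\to K\dbr{t}$, and $\alpha(x)$ has order one. Define a wedge $w_0$ by
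\[
w_0^*=\alpha\ \text{ on }\kappa\dbr{x},\qquad w_0^*y=\alpha(y)+s.
\]
Its special arc is $\eta_\nu$, and it is fibred over $F=k_0(x)$.

The map $w_0^*$ sends $x,y$ to regular parameters of $K\dbr{s,t}$, so it is flat. Hence there is a curve in $\Spec K\dbr{s,t}$ whose generic point maps to $\mathfrak p$. This curve is not $s=0$, since $\eta_\nu$ is fat. Let $(\sigma^m,\theta(\sigma))$ be a Puiseux parametrization of it, and set
\[
w(s,t)=w_0\bigl(s^m,\,t+\theta(s)\bigr).
\]
The special arc of $w$ is $\eta_\nu$, and $w$ is fibred over $F$ with $\tau=t+\theta(s)$. The order of its generic arc has center $\mathfrak p$ on $R$. So this order is centered in $S$ and differs from $\nu$. Thus $w$ is a fibred Nash wedge. \qed

\section{Horizontal valuations}\label{sec:horizontal}

Let $M$ and $N$ be the lattices of characters and of one-parameter subgroups of $\TT$. Contractions depend only on a neighborhood of $\cent_X(\nu)$, so we may assume that $X$ is affine. Set $L=k(X)$. It is the fraction field of $L^{\TT}[M]=\bigoplus_{m\in M}L^{\TT}\chi^m$.

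A horizontal valuation $\nu$ is given by $\nu(g\chi^m)=\langle m,\lambda\rangle$ for some $\lambda\in N$. In this section, degrees refer to the action of $\lambda$, and $L_d\subset L$ is the set of homogeneous elements of degree $d$. Taking initial forms identifies the graded ring of $L$ for $\nu$ with the subring $\bigoplus_dL_d$ of $L$. The following statement contains Theorem~\ref{theo:horizontal}.

\begin{theo}\label{theo:graded}
For a horizontal valuation $\nu$, the following are equivalent.
\begin{enumerate}
\item $\nu\notin\TEss(X)$.
\item $\nu\notin\Ess_0(X)$.
\item There are a field $k\subset\kappa\subset L_0$ and elements $x,y\in L_1$, algebraically independent over $\kappa$, such that $k[X]\subset\kappa[x,y]$ and the elements of $I$ have a common homogeneous factor $h\in\kappa[x,y]$ of positive degree.
\end{enumerate}
\end{theo}

\begin{proof}
Clearly (1) implies (2). Assume (2), and let $R$ be a contraction. Its graded ring is a polynomial ring $\kappa[x,y]\subset\bigoplus_dL_d$. A homogeneous element of $k[X]$ is its own initial form, so $k[X]\subset\kappa[x,y]$. The ideal $IR$ is contained in a proper principal ideal, and we take for $h$ the initial form of a generator. Since $I$ is homogeneous, this gives (3).

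Assume (3). Define
\[
\Phi\colon k[X]\to L[s,t],\qquad \Phi(f)=f(tx,\,ty+s),
\]
and extend $\Phi$ to fraction fields. If $f\in k[X]$ has degree $d$, then $\Phi(f)$ is a form of degree $d$ whose restriction to $s=0$ is $t^df$. Moreover $\Phi$ is the identity on $\kappa$, and $\Phi(x)=tx$. We are going to degenerate $\Phi$.

\emph{Construction of the limit.} Fix a total order on $M_{\bQ}$ compatible with addition. For $f=\sum g_m\chi^m\neq0$, let $\val(f)$ be the least $m$ with $g_m\neq0$, and set $\ini(f)=g_m\chi^m$ for this $m$. Then $\val$ extends to a valuation of $L$, and $\ini$ to a multiplicative map from $L^\times$ to the non-zero semi-invariants.

Choose semi-invariant generators $f_1,\dots,f_r$ of $k[X]$, of weights $m_l$ and degrees $d_l$. Write $\Phi(f_l)=\sum_ia_{li}s^it^{d_l-i}$. Since $\Phi(y)$ depends on $s$, some $a_{li}$ with $i\geq1$ is non-zero. Set
\[
\gamma=\min\Bigl\{\frac{\val(a_{li})-m_l}{i}\ :\ i\geq1,\ a_{li}\neq0\Bigr\}\in M_{\bQ}.
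\]
Extend $\val$ to the Gauss valuation of $L(s,t)$ with $\val(s)=-\gamma$ and $\val(t)=0$. For a polynomial $\sum b_{ij}s^it^j$, let $\ini$ be the sum of the $\ini(b_{ij})s^it^j$ over the terms of least value. This map is again multiplicative.

By the choice of $\gamma$, one has $\val\Phi(f_l)=m_l$. Hence $\val\Phi(f)\geq m$ for every semi-invariant $f\in k[X]$ of weight $m$. Equality holds if $f\neq0$, as the coefficient of $s^0$ shows. Therefore $f\mapsto\ini\Phi(f)$ is linear on each weight space, and it extends to a $k$-algebra homomorphism
\[
\Phi_0\colon k[X]\to L[s,t].
\]
If $f$ has degree $d$, then $\Phi_0(f)$ is a form of degree $d$ whose restriction to $s=0$ is $t^df$. So $\Phi_0$ defines a $\nu$-wedge $w$ over an algebraic closure of $L$. Since the minimum defining $\gamma$ is attained, some $\Phi_0(f_l)$ depends on $s$. Finally
\begin{equation}\label{eq:initial}
\ini\Phi(g)=\Phi_0(\ini g)\qquad\text{for all }g\in L^\times.
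\end{equation}
Indeed, this holds for $g\in k[X]$ by decomposition into weights, and in general by multiplicativity.

\emph{The wedge $w$ is fibred.} The valuation $\val$ on $L$ has value group $M$ and residue field $L^{\TT}$, so it satisfies Abhyankar's equality. Its restriction to $\kappa$ then satisfies it too. As $\kappa$ has transcendence degree $n-2$, there are $g_1,\dots,g_{n-2}\in\kappa$ whose initial terms are algebraically independent over $k$. These have degree zero, whereas $x_0=\ini(x)$ has degree one. So the field
\[
F=k(\ini g_1,\dots,\ini g_{n-2},x_0)
\]
has transcendence degree $n-1$, and it is generated by semi-invariants. By \eqref{eq:initial}, $\Phi_0$ fixes each $\ini g_i$ and maps $x_0$ to $tx_0$. Thus $w$ is fibred over $F$.

\emph{The wedge $w$ does not lift.} One has $f_l/x_0^{d_l}\in\cO_\nu$. If $w$ lifted, each form $\Phi_0(f_l)$ would be divisible by $t^{d_l}$, hence independent of $s$.

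\emph{The set $w^{-1}(S)$ is a curve.} The form $H=h(tx,ty+s)$ divides $\Phi(f)$ for every semi-invariant $f\in I$. So $\ini(H)$, a non-zero form of positive degree, divides $\Phi_0(f)$. These $f$ generate $I$.

Proposition~\ref{prop:key} now gives an equivariant contraction, and (1) follows from Lemma~\ref{lemm:local}.
\end{proof}

\section{Torus actions of complexity one}\label{sec:cplx}

\subsection{The hypercone}
We follow \cite{AH} and \cite[\S3]{BLM}. Let $\PD=\sum_y\PD_y\cdot[y]$ be a proper polyhedral divisor with locus $\bP^1$ and strictly convex tail $\sigma\subset N_{\bQ}$. Set $X=X(\PD)$, so that
\[
k[X]=\bigoplus_{m\in\sigma^\vee\cap M}H^0(\bP^1,\PD(m))\,\chi^m.
\]
The Cayley cone $C_y(\PD)\subset N_{\bQ}\times\bQ$ is generated by $\sigma\times\{0\}$ and $\PD_y\times\{1\}$. An integral point $(a,b)$ of this cone defines the invariant valuation $[y,a,b]$, given by
\[
[y,a,b](g\chi^m)=\langle m,a\rangle+b\ord_y(g).
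\]
We say that it has \emph{height} $b$ and lies on the \emph{page} of $y$. The points of height zero lie on every page, and are the horizontal valuations.

The set $H$ of all these points is the set of invariant integer-valued valuations centered on $X$. The primitive points are those of multiplicity one. Let $H^{\sing}\subset H$ consist of the points centered in $S$. It can be read off $\PD$ by the smoothness criteria of S\"u\ss\ \cite[Proposition~3.1 and Theorem~3.3]{Suss}; see also \cite{LS}. We need the following part of the first criterion.

\begin{prop}[S\"u\ss]\label{prop:suss}
Let $\PD'$ be a proper polyhedral divisor with locus $\bP^1$ such that $X(\PD')$ is smooth. Then all but at most two coefficients of $\PD'$ are translates of the tail by lattice points.
\end{prop}

\subsection{Splittings}
\begin{defi}\label{defi:split}
A primitive point $\nu\in H^{\sing}$ \emph{splits} if one of the following holds.
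\begin{enumerate}
\item[(a)] Within one page, $\nu=\nu_1+\nu_2$ with $\nu_1\in H^{\sing}$ and $\nu_2\in H\setminus\{0\}$.
\item[(b)] There are points $\nu_1=[y_1,a_1,b_1]$ and $\nu_2=[y_2,a_2,b_2]$ of $H$, with $y_1\neq y_2$ and $b_1\geq b_2>0$, and lattice points $v_y\in\PD_y\cap N$ for $y\neq y_1,y_2$, almost all zero, such that
\[
\nu=\Bigl[y_1,\ a_1+a_2+b_2\sum_{y\neq y_1,y_2}v_y,\ b_1-b_2\Bigr],
\]
and at least one of $\nu_1$, $\nu_2$ and the $[y,v_y,1]$ belongs to $H^{\sing}$.
\end{enumerate}
\end{defi}

Condition (a) says that $\nu$ is not minimal in $H^{\sing}$ for the order of \cite[\S5.1]{BLM}. Condition (b) becomes additive in suitable coordinates. Choose a coordinate $\zeta$ on $\bP^1$ with $y_1=0$ and $y_2=\infty$, and set
\[
\widetilde\chi^{\,m}=\chi^m\prod_{y\neq0,\infty}(\zeta-y)^{-\langle m,v_y\rangle}.
\]
Call the functions $\zeta^r\widetilde\chi^{\,m}$ \emph{monomials}. They are semi-invariant, form a lattice of rank $n$, and generate $k(X)$. The valuations on the pages of $0$ and $\infty$ are monomial valuations in these coordinates, and
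\begin{align*}
\nu_1(\zeta^r\widetilde\chi^{\,m})&=rb_1+\langle m,a_1\rangle,\\
\nu_2(\zeta^r\widetilde\chi^{\,m})&=-rb_2+\Bigl\langle m,\,a_2+b_2\sum v_y\Bigr\rangle.
\end{align*}
So the equality in (b) means that $\nu=\nu_1+\nu_2$ on monomials. Moreover
\begin{equation}\label{eq:third}
[y,v_y,1]\bigl(g(\zeta)\widetilde\chi^{\,m}\bigr)=\ord_y(g)\qquad\text{for }y\neq0,\infty.
\end{equation}

\subsection{Proof of Theorem~\ref{theo:cplx}}
\emph{Assume that $\nu$ splits.} In case (b) we use the monomials above. In case (a) we choose $\zeta$ so that the page is that of $0$, and call monomials the functions $\zeta^r\chi^m$. Let $K$ be an algebraic closure of $k(X)$. Define an embedding $w^*\colon k(X)\to K(s,t)$ by
\[
w^*e=e\cdot t^{\nu_1(e)}(t+s)^{\nu_2(e)}\qquad\text{for every monomial }e.
\]

We claim that for every non-zero semi-invariant $f\in k[X]$,
\begin{equation}\label{eq:divisible}
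w^*f\in t^{\nu_1(f)}(t+s)^{\nu_2(f)}K\dbr{s,t}.
\end{equation}
In case (a), write $f=g(\zeta)e$ with $e$ a monomial and $\ord_0(g)=0$. Then $w^*g(\zeta)$ is a unit and $\nu_i(f)=\nu_i(e)$. In case (b), write $f=g(\zeta)\widetilde\chi^{\,m}$. By \eqref{eq:third}, $g$ is a Laurent polynomial. So $f$ is a linear combination of monomials $e$ with $\nu_i(e)\geq\nu_i(f)$ for $i=1,2$. This proves the claim.

Thus $w^*$ defines a wedge $w$ on $X$. Its special arc sends $e$ to $e\,t^{\nu(e)}$, so it is fat of order $\nu$. The wedge is fibred over the field generated by the monomials $e$ with $\nu_2(e)=0$.

The linear forms $\nu_1,\nu_2$ on the lattice of monomials are independent. Indeed, they are not positively proportional, because $\nu$ is primitive. If they were negatively proportional, both would vanish on all the monomials $e$ used to prove \eqref{eq:divisible}. Then $\nu_1$ would vanish on all non-zero semi-invariants of $k[X]$, and would be trivial. So there is a monomial $e$ with $\nu(e)=0$ and $\nu_1(e)\neq0$. Then $w^*e\notin K\dbr{s,t}$, and $w$ does not lift.

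Recall that $I$ is generated by semi-invariants. If $\nu_1$ or $\nu_2$ lies in $H^{\sing}$, then by \eqref{eq:divisible} the set $w^{-1}(S)$ contains the curve $t=0$ or the curve $t+s=0$. If $[y,v_y,1]\in H^{\sing}$, then by \eqref{eq:third} each semi-invariant $g(\zeta)\widetilde\chi^{\,m}\in I$ satisfies $g(y)=0$. So $w^{-1}(S)$ contains the curve $\zeta\,t^{b_1}=y\,(t+s)^{b_2}$. In all cases Proposition~\ref{prop:key} and Lemma~\ref{lemm:local} give $\nu\notin\TEss(X)$.

\emph{Assume that $\nu\notin\TEss(X)$.} Let $R=\cO_{U,\xi}$ be an equivariant contraction, with $U$ a smooth affine $\TT$-variety. Let $\Gamma$ be a prime divisor through $\xi$ which maps into $S$; it is invariant. Let $q\colon U\dashrightarrow\bP^1$ be the rational quotient.

Suppose first that $q$ is regular at $\xi$. Then there are finitely many invariant prime divisors $C$ through $\xi$, and their valuations lie on a common page. If $m_C$ is the multiplicity of $C$ at $\xi$, then $\nu=\sum m_C\ord_C$ on semi-invariants. Hence (a) holds with $\nu_1=\ord_\Gamma$.

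Suppose now that $q$ is not regular at $\xi$. Then the polyhedral divisor of $U$ has locus $\bP^1$. By Proposition~\ref{prop:suss}, its coefficients outside two points $y_1,y_2$ are translates of its tail by lattice points $v_y$. So $k[U]$ is spanned by the associated monomials that it contains, and $U$ is a smooth toric variety.

The zeros and poles of $\zeta$ on $U$ are toric divisors, and $\xi$ has codimension two and lies on both. Hence $\xi$ is the generic point of the intersection of two toric divisors, with valuations $\nu_1,\nu_2$ such that $\nu_1(\zeta)>0>\nu_2(\zeta)$. Then $\nu=\nu_1+\nu_2$ on monomials. The other $\TT$-invariant prime divisors through $\xi$ are the closures of the sets $\zeta=y$, and their valuations are the $[y,v_y,1]$. These are centered on $X$, so $v_y\in\PD_y$. The divisor $\Gamma$ is one of the divisors just listed. Exchanging $y_1$ and $y_2$ if necessary, we obtain (b).

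The last assertion follows from Theorem~\ref{theo:horizontal}. \qed

\section{Some examples}\label{sec:exam}

We prove Theorem~\ref{theo:examples}. Set $X=X_{a,c}$. Its singular locus is the union of the lines $x_1=x_3=x_4=0$ and $x_2=x_3=x_4=0$, so $X$ is normal. The greatest common divisors of the exponents in the three monomials are $1$, $2$ and $c$. They are pairwise coprime, so $X$ is factorial \cite[Theorem~1.1]{HH}. In particular $\Ess_0(X)\subset\Ess(X)$.

The diagonal matrices satisfying $t_1^2t_2^a=t_3^2=t_4^c$ form a two-dimensional torus $\TT$ acting on $X$. One has $k(X)^{\TT}=k(\zeta)$, where
\[
\zeta=x_3^2/x_4^c,\qquad \zeta+1=x_1^2x_2^a/x_4^c.
\]
Let $\nu$ be the horizontal valuation with weights $(c-aj,2j,c,2)$. It has multiplicity one, and its center is the origin.

\subsection{The valuation is essential}
By Theorem~\ref{theo:cplx} it suffices to show that $\nu$ does not split. A horizontal $\mu\in H$ gives the same value to the three monomials of the equation. So if $\mu\neq0$, then $\mu(x_4)$ is even and positive. Since $\nu(x_4)=2$, this rules out (a).

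Assume (b). Then $b_1=b_2$; call this number $d$. Set $\mu_{y_i}=\nu_i$, and $\mu_y=d\cdot[y,v_y,1]$ for the other points $y$. Each $\mu_y$ has height $d$ on the page of $y$. As principal divisors on $\bP^1$ have degree zero,
\[
\nu(x_i)=\sum_{y\in\bP^1}\mu_y(x_i)\qquad(1\leq i\leq4),
\]
and all the terms are non-negative. At least one of $\mu_{-1},\mu_0,\mu_\infty$ has all its values divisible by $d$.

We have $c\mu_\infty(x_4)=2\mu_\infty(x_3)+d$, so $\mu_\infty(x_4)\geq1$. Hence $\mu_y(x_4)\leq1$ for all other $y$. For $y\neq0,\infty$ we have $2\mu_y(x_3)=c\mu_y(x_4)$, so $\mu_y(x_3)=\mu_y(x_4)=0$. It follows that $\mu_y$ vanishes on all four variables when $y\neq-1,0,\infty$, and that
\[
2\mu_{-1}(x_1)+a\mu_{-1}(x_2)=d.
\]
Since $a\geq3$, this shows that $d\geq2$ and that $\mu_{-1}$ is not divisible by $d$.

Next, $2\mu_0(x_3)=c\mu_0(x_4)+d$. If $\mu_0$ were divisible by $d$, we would get $\mu_0(x_4)=0$ and $\mu_0(x_3)=d/2$, which is absurd. So $\mu_\infty$ is divisible by $d$. This forces
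\[
d=2,\qquad \mu_\infty(x_4)=2,\qquad \mu_\infty(x_3)=c-1.
\]
Then $\mu_{-1}(x_2)=0$. Also $\mu_0(x_4)=0$, and hence $\mu_0(x_2)=0$. Therefore $\mu_\infty(x_2)=2j$. Finally $\mu_\infty(x_1^2x_2^a)=\mu_\infty(x_3^2)$ gives
\[
\mu_\infty(x_1)=c-1-aj.
\]
This number is odd, although $\mu_\infty$ is divisible by $2$. So $\nu$ does not split, and $\nu\in\Ess_0(X)$.

\subsection{The valuation is not Nash}
Set $\alpha=(c-1-a(j+1))/2$ and $\beta=\alpha+a$. These are non-negative integers. The binary forms
\[
x_1=p^\alpha q^\beta\,\frac{p+q}{2},\quad
x_2=p^{j+1}q^{j-1},\quad
x_3=(pq)^{(c-1)/2}\,\frac{p-q}{2},\quad
x_4=pq
\]
have degrees $c-aj$, $2j$, $c$ and $2$. They satisfy the equation of $X$, because $(p+q)^2=(p-q)^2+4pq$. Composing with the torus action gives a morphism $g\colon\bA^2\times\TT\to X$. It is dominant, since $\zeta=(p-q)^2/(4pq)$ is not constant, and it maps the divisor $p=0$ into $S$.

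Let $\nu'$ be the order of vanishing along $\{0\}\times\TT$. It restricts to $\nu$ on $k(X)$. The extension $\cO_\nu\subset\cO_{\nu'}$ has ramification index one and residue characteristic zero, so it is formally smooth. After an extension of scalars, $\eta_\nu$ therefore lifts to an arc $(p(t),q(t),\gamma(t))$ on $\bA^2\times\TT$, with $p(t)$ and $q(t)$ of order one.

Consider the wedge $g(p(t),q(t)+s,\gamma(t))$. Its special arc is $\eta_\nu$, and its generic arc is centered in $S$. Along the generic arc $x_4$ has order one, whereas $\nu(x_4)=2$. So this is a Nash wedge, and $\nu\notin\Nash(X)$. There are $\lfloor(c-1)/(2a)\rfloor$ admissible values of $j$, which completes the proof of Theorem~\ref{theo:examples}. \qed

\end{document}
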